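\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mto}{\nrightarrow}
\newcommand{\So}{\textup{\textbf{S}}}
\newcommand{\CS}{\textup{\textbf{CS}}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\minihead}[1]{\subsubsection*{#1}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
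\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\begin{document}
\sloppy

\title{Self-similarity in an arbitrary topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leinster proved that a system of gluing equations has a universal solution in
sets, or in topological spaces, exactly when it satisfies a combinatorial
condition \So.  We replace the category of sets by an arbitrary Grothendieck
topos, and give a necessary and sufficient condition for solvability there,
together with a construction of the solution.

Condition \So\ remains necessary, but it is no longer sufficient, even for a
system in six variables.  We determine exactly the toposes in which it is
sufficient.  They include all Boolean toposes and the topos of light condensed
sets.  We also determine exactly the systems that are solvable in every topos:
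they are those in which the cones provided by \So\ can be chosen continuously.
This can be tested in the single topos of sheaves on the Cantor set, and for
finite systems it is decidable.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Take a set $X$ with two distinct endpoints, and an endpoint-preserving map
from $X$ to two copies of $X$ laid end to end.  Iterating the map assigns
binary digits to each element of $X$, and so a real number.  Freyd's
theorem~\cite{Fre} says that this makes $[0,1]$ the terminal such structure.

Now let everything depend on a real parameter, so that $X$ is a sheaf on
$\reals$.  One might guess that the terminal structure is the sheaf of
continuous $[0,1]$-valued functions.  Or, since continuously varying digits
are locally constant, one might guess that it is the sheaf of locally constant
functions.  Both guesses are wrong.  The terminal structure exists, and it
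contains the Cantor function but no strictly increasing function
(Example~\ref{eg:Freyd}).  A section of $X$ has, locally, as many digits as we
care to ask for, but it need not have a whole expansion on any neighbourhood
of a given parameter.

Freyd's equation is one example of an \emph{equational system} in the sense of
Leinster~\cite{Lei}.  The main theorem of that paper says that such a system
has a universal solution in $\Set$, or equivalently in $\Top$, if and only if
it satisfies an explicit condition \So.  The solution is a family $I$ of
compact metrizable spaces, whose points are equivalence classes of generalized
digit expansions.  The proof uses dependent choice to obtain expansions and
K\"onig's Lemma to compare them.  Neither is available for sheaves.

This paper extends the theorem from $\Set$ to all Grothendieck toposes.  The
two principles turn out to play different roles.  K\"onig's Lemma cannot be
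avoided: there is a finite system satisfying \So\ that has no universal
solution in sheaves on the Cantor set.  Dependent choice can be avoided.  If
the objects whose existence comes from K\"onig's Lemma can be chosen
\emph{continuously}, then the system is solvable in every topos, whether or
not expansions exist there; and this continuity is also necessary.  To prove
it we adjoin the missing expansions, solve the system in the enlarged topos,
and come back down by a pigeonhole argument that depends on the gluings being
finite.

We also find the exact class of toposes in which Leinster's theorem holds
unaltered, with the same condition \So\ and the same solution $I$.  The
language is set up in~\S\ref{sec:language} and the results are stated
in~\S\ref{sec:summary}.

\paragraph*{Related work}
The closest work after~\cite{Lei} is that of Karazeris, Matzaris and
Velebil~\cite{KMV}, on categories of $\Set$-valued flat functors.  They obtain
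a terminal coalgebra as a colimit over the category of complexes whenever that
category is cofiltered.  Lemma~\ref{lemma:colimit} adapts this idea.  Several
other arguments below are modelled on arguments of Leinster, as indicated
where they occur.  For a metric version of a class of gluing equations,
see~\cite{RM}.

For the interval alone, characterizations valid in toposes are known.  They
use different universal properties from the one studied here: see
Johnstone~\cite[D4.7]{Ele}, Escard\'o and Simpson~\cite{ES}, and
Vickers~\cite{Vic}.  I know of no earlier treatment of general equational
systems in a topos.  Replete toposes were introduced by Bhatt and
Scholze~\cite{BS}.  The use of open surjections as a substitute for choice goes
back to Joyal and Tierney~\cite{JT}.

\paragraph*{Notation and terminology}
\demph{Topos} means Grothendieck topos, and a topos is \demph{nontrivial} if
$0\not\cong1$.  A set and the corresponding constant object have the same name.
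We often argue in the internal language of a topos, so that `element' means
generalized element, and `there exists' and `or' are to be read locally.  Such
arguments use neither choice nor excluded middle.  Externally we use both.

A \demph{basic diagram} is a cospan $\cdot\to\cdot\leftarrow\cdot$ or a
parallel pair $\cdot\rightrightarrows\cdot$.  A presheaf is \demph{finite} if
its category of elements is finite.  Given $Y:\A^\op\to\Set$ and $X:\A\to\E$,
we write $Y\otimes X=\int^aY(a)\times X(a)$.  Every element of it is of the
form $y\otimes x$, and $yg\otimes x=y\otimes gx$.  We write
$\pi_0X=1\otimes X$ for the colimit of $X$.

A \demph{module} $M:\A\mto\A$ is a functor $\A^\op\times\A\to\Set$.  An element
of $M(b,a)$ is a \demph{sector} $m:b\mto a$, and
$(M\otimes X)(a)=M(-,a)\otimes X$.


\section{Equational systems in a topos}
\label{sec:language}

\begin{defn}
Let $\A$ be a small category and $\E$ a topos.  A functor $X:\A\to\E$ is
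\demph{flat} if $-\otimes X:[\A^\op,\Set]\to\E$ preserves finite limits, and
\demph{nondegenerate} if it preserves finite connected limits.

An \demph{equational system} $(\A,M)$ is a small category with a module
$M:\A\mto\A$ such that each $M(b,-)$ is nondegenerate and each $M(-,a)$ is
finite.  A \demph{coalgebra} in $\E$ is a nondegenerate functor $X:\A\to\E$
with a natural transformation $\xi:X\to M\otimes X$.  A \demph{universal
solution} in $\E$ is a terminal coalgebra.  If there is one, the system is
\demph{solvable} in $\E$.
\end{defn}

For $\E=\Set$ these are Leinster's definitions.  If $X$ is nondegenerate then
so is $M\otimes X$, since $Y\otimes(M\otimes X)\cong(Y\otimes M)\otimes X$.

\minihead{The classical theory}

A \demph{complex} $\alpha$ is a sequence of sectors $m_n:a_n\mto a_{n-1}$
$(n\geq1)$.  A \demph{map} $\alpha\to\alpha'$ is a sequence of arrows
$f_n:a_n\to a'_n$ $(n\geq0)$ with $f_{n-1}m_n=m'_nf_n$.  We call $n$ the
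\demph{level}.  Complexes of finite length are defined in the same way.  Given
$f:a_0\to a$, the complex $f\alpha$ is obtained by replacing $m_1$ with $fm_1$.
Leinster's condition is:
\begin{description}
\item[\So] every basic diagram in $\A$ that occurs as level $0$ of a diagram of
complexes admits a cone.
\end{description}
A $\Top$-valued functor is called nondegenerate if its underlying $\Set$-valued
functor is nondegenerate and it takes arrows to closed maps.  We will use the
following results.

\begin{thm}[{Leinster \cite[\S6, 7.4, 9.4, B.1]{Lei}}]
\label{thm:Lei}
Let $(\A,M)$ be an equational system.
\begin{enumerate}
\item Condition \So\ is equivalent to solvability in $\Set$, to solvability in
$\Top$, and to the existence of a cone on every basic diagram of complexes.
\item Under \So, the universal solution $I$ in $\Top$ consists of compact
metrizable spaces.  The points of $I(a)$ are the complexes with $a_0=a$,
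modulo the equivalence relation generated by maps with $f_0=1_a$.  The
isomorphism $M\otimes I\to I$ has components $\phi_m:I(b)\to I(a)$, given by
appending $m:b\mto a$.  For $\alpha=(m_1,\ldots,m_n)$ of length $n$, put
\[
V_\alpha=\phi_{m_1}\cdots\phi_{m_n}I(a_n)\subseteq I(a_0).
\]
For fixed $a_0$, the diameters of these closed sets tend uniformly to $0$ as
$n\to\infty$.
\item Conversely, let $I:\A\to\Top$ be nondegenerate, with nonempty compact
values and an isomorphism $M\otimes I\to I$.  Suppose that for every complex,
the sets $V_\alpha$ given by its truncations have at most one common point.
Then $I$ is the universal solution.
\end{enumerate}
\end{thm}

\minihead{A standing assumption}

If $b$ is the domain of a sector then there are only finitely many arrows into
$b$.  The other objects never appear on the right-hand side of an equation, and
deleting them has no effect on solvability in any topos
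(Appendix~\ref{app:slices}).  So we lose nothing by assuming, as we now do,
that \emph{for every $b\in\A$, the number $n(b)$ of arrows into $b$ is finite}.
For a system without this property, the conditions defined below are to be
read after the deletion.

Under this assumption, representable presheaves are finite, and so are finite
connected limits of finite presheaves.

\minihead{Points of spaces}

A compact metrizable space $K$ determines an object $K_\E$ of each topos $\E$,
its \demph{object of points}.  A map $x:U\to K_\E$ is a frame homomorphism from
the open sets of $K$ to the subobjects of $U$; we read its value at $O$ as the
statement `$x\in O$'.  For a closed set $C\subseteq K$, we have $x\in C_\E$ if
and only if it is false that $x\in K\setminus C$.

The functor $(-)_\E$ preserves finite sums.  It preserves countable limits,
since the inclusion of compact Hausdorff spaces into locales preserves
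limits~\cite[III.1, IV.2]{SS}.  In sheaves on a space, $K_\E$ is the sheaf of
continuous $K$-valued functions.

\begin{defn}
A topos $\E$ has the \demph{finite lifting property} if $p_\E$ is an
epimorphism for every continuous surjection $p$ between compact metrizable
spaces whose fibres have bounded finite cardinality.  It is \demph{replete} if,
for every sequence $\cdots\to U_1\to U_0$ of epimorphisms, $\lim U_n\to U_0$ is
an epimorphism.  It satisfies \demph{LLPO} (the lesser limited principle of
omniscience) if, internally, every binary sequence with at most one $1$
vanishes at all even places or at all odd places.
\end{defn}

\minihead{Solvability conditions}

Let $\Delta$ be a basic diagram in $\A$.  Write $\Diag(\Delta)$ for the set of
diagrams of complexes whose level $0$ is $\Delta$, and $\Cone(\Delta)$ for the
set of such diagrams equipped with a cone.  Truncation presents each as the
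limit of a sequence of finite sets, hence as a compact metrizable space.
Forgetting the cone defines a continuous map
\[
p_\Delta:\Cone(\Delta)\to\Diag(\Delta).
\]
By Theorem~\ref{thm:Lei}(a), \So\ says that every $p_\Delta$ is surjective.  We
consider two variants:
\begin{description}
\item[\So$(\E)$] every $(p_\Delta)_\E$ is an epimorphism;
\item[\CS] every $p_\Delta$ has a continuous section.
\end{description}
Thus, \So$(\E)$ says that internally to $\E$, every basic diagram of complexes
admits a cone.  Condition \CS\ says that cones can be chosen so that each level
of the cone depends on only finitely many levels of the diagram.  By
functoriality, \CS\ implies \So$(\E)$ for all $\E$.

In a general topos there are too few complexes, and we need a substitute.

\begin{defn}
A \demph{flat complex} $X$ over an object $U\in\E$ is a sequence of flat
functors $X_n:\A\to\E/U$ together with natural transformations
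$\xi_n:X_n\to M\otimes X_{n+1}$ $(n\in\nat)$.  A \demph{map} of flat complexes
over $U$ is a sequence of natural transformations commuting with the $\xi_n$.
\end{defn}

An internal complex $\alpha$ parametrized by $U$ gives a flat complex
$H^\alpha$ over $U$, with $H^\alpha_n=\A(a_n,-)$ and
$\xi_n(1)=m_{n+1}\otimes1$.  By the Yoneda Lemma, maps $\alpha\to\alpha'$
correspond to maps $H^{\alpha'}\to H^\alpha$.  Because of this reversal, cones
on basic diagrams become cocones on spans and parallel pairs.


\section{Summary of results}
\label{sec:summary}

The first theorem applies to every system and every topos.

\begin{thm}[Existence and construction]
\label{thm:general}
The following conditions on an equational system and a topos $\E$ are
equivalent:
\begin{enumerate}
\item the system is solvable in $\E$;
\item every span or parallel pair of coalgebra maps in $\E$ admits a cocone;
\item for every $U\in\E$, every span or parallel pair of flat complexes over
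$U$ admits a cocone, locally on $U$.
\end{enumerate}
In that case the universal solution $T$ is as follows.  An element of $T(a)$ is
given locally by a flat complex $X$ and an element of $X_0(a)$.  Two such
elements are equal when, locally, they have the same image in a third flat
complex.
\end{thm}

When the topos is replete, ordinary complexes suffice.

\begin{thm}[Replete toposes]
\label{thm:replete}
An equational system is solvable in a replete topos $\E$ if and only if it
satisfies \So$(\E)$.  The universal solution is then constructed as in
Theorem~\ref{thm:general}, using only the flat complexes $H^\alpha$.
\end{thm}

The next two theorems are the principal ones.  They say which systems are
solvable in all toposes, and which toposes solve all the systems satisfying
\So.

\begin{thm}[Solvability in every topos]
\label{thm:everywhere}
The following conditions on an equational system are equivalent:
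\begin{enumerate}
\item it is solvable in every topos;
\item it is solvable in the topos of sheaves on the Cantor set;
\item it satisfies \CS.
\end{enumerate}
\end{thm}

\begin{thm}[Scope of condition \So]
\label{thm:scope}
Let $\E$ be a nontrivial topos.  Every equational system solvable in $\E$
satisfies \So.  Moreover, the following are equivalent:
\begin{enumerate}
\item every equational system satisfying \So\ is solvable in $\E$;
\item every equational system satisfying \So\ has universal solution $I_\E$ in
$\E$, where $I$ is its universal solution in $\Top$;
\item $\E$ has the finite lifting property.
\end{enumerate}
If $\E$ is replete, these conditions hold if and only if $\E$ satisfies LLPO.
\end{thm}

After some preparation (\S\ref{sec:nondegen}), the first three theorems are
proved in \S\ref{sec:construction}, \S\ref{sec:replete} and
\S\ref{sec:everywhere}.  Theorem~\ref{thm:scope} is proved in
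\S\ref{sec:classical}, apart from two steps that need particular systems: the
statement on LLPO is Proposition~\ref{propn:LLPO}, and
(a)$\Rightarrow$(c) is in Appendix~\ref{app:realizability}.

In \S\ref{sec:examples} we show that \CS\ is strictly stronger than \So, that
it holds for all the examples in \cite[\S10]{Lei}, and that it is decidable
when $\A$ is finite.  The criterion of Theorem~\ref{thm:general} is less
combinatorial than the others, but it cannot be replaced by \So$(\E)$: both
halves of Theorem~\ref{thm:replete} fail for sheaves on $\reals$
(Warning~\ref{warning:R}).


\section{Nondegeneracy and resolutions}
\label{sec:nondegen}

Fix an equational system $(\A,M)$ and a topos $\E$.  The first lemma is the
topos version of \cite[4.11]{Lei}, and holds for any small category $\A$.

\begin{lemma}[Nondegenerate functors]
\label{lemma:nd}
The following conditions on $X:\A\to\E$ are equivalent:
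\begin{enumerate}
\item $X$ is nondegenerate;
\item for every basic diagram $\Delta$ in $\A$, every compatible family of
elements $x_j\in X(\Delta_j)$ is of the form $(g_jz)$ for some cone
$(g_j:c\to\Delta_j)$ and some $z\in X(c)$;
\item $X$ is flat as a functor $\A\to\E/\pi_0X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a), and let $Y=\lim_j\A(-,\Delta_j)$ be the presheaf of cones on
$\Delta$.  Then $\lim_jX(\Delta_j)\cong Y\otimes X$, which gives (b).

Assume (b).  Call two elements of $\sum_aX(a)$ related if they are of the form
$gz$ and $g'z$ for a single $z$.  The case of cospans shows that this relation
is transitive, so it is the kernel of the map to $\pi_0X$.  Together with the
case of parallel pairs, this says that $X:\A\to\E/\pi_0X$ is filtering, and
therefore flat \cite[VII.9]{MM}.

Finally, (c) implies (a) because the forgetful functor $\E/U\to\E$ preserves
colimits and connected limits.
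\end{proof}

It follows that sums of nondegenerate functors are nondegenerate.  Also, a flat
functor $X:\A\to\E/U$ is nondegenerate as a functor into $\E$, with
$\pi_0X=U$.

\begin{lemma}[Pigeonhole]
\label{lemma:pigeon}
Let $X:\A\to\E$ be nondegenerate and $Y$ a presheaf on $\A$.
\begin{enumerate}
\item We have $y_1\otimes x_1=\cdots=y_k\otimes x_k$ in $Y\otimes X$ if and
only if there are arrows $g_i$ and an element $z$ such that $x_i=g_iz$ for all
$i$ and $y_1g_1=\cdots=y_kg_k$.
\item If $y\in Y(b)$, $k>n(b)$ and $y\otimes x_1=\cdots=y\otimes x_k$, then
$x_i=x_j$ for some $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $-\otimes X$ preserves the $k$-fold pullback of the maps
$y_i:\A(-,b_i)\to Y$.  For (b), two of the $k$ arrows $g_i$ into $b$ must
coincide.
\end{proof}

A \demph{resolution} in a coalgebra $(X,\xi)$ is a complex together with
elements $x_i\in X(a_i)$ such that $\xi(x_i)=m_{i+1}\otimes x_{i+1}$.  We call
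it a resolution \demph{of} $x_0$ \demph{along} that complex.  A map of
resolutions is a map of complexes preserving the elements.  Resolutions of
finite length are defined likewise.  The next lemma isolates the inductive step
of \cite[5.2]{Lei}.

\begin{lemma}[Extension of cones]
\label{lemma:extend}
Let $D$ be a finite diagram of resolutions of length $n+1$ in a coalgebra.
Every cone on the truncation of $D$ to length $n$ extends to a cone on $D$.  In
particular, taking $D$ empty, every resolution of length $n$ extends to one of
length $n+1$.
\end{lemma}

\begin{proof}
Let $\J$ be the shape of $D$.  Write the last step of $D_j$ as
$\xi(x_j)=m_j\otimes y_j$, with $m_j:b_j\mto a_j$.  Level $n$ of the given cone
consists of arrows $g_j:c\to a_j$ and an element $z$ with $g_jz=x_j$.  The maps
\[
\A(-,b_j)\xrightarrow{\ m_j\ }M(-,a_j)\xleftarrow{\ g_j\ }M(-,c)
\qquad(j\in\J),
\]
together with those induced by the arrows of $\J$, form a finite connected
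diagram of presheaves.  After tensoring with $X$, the elements $y_j$,
$\xi(x_j)$ and $\xi(z)$ form a compatible family.  By nondegeneracy, this
family comes from an element of the limit presheaf tensored with an element of
$X$.  That is, there are a cone $(h_j:d\to b_j)$, a sector $q:d\mto c$ and an
element $w\in X(d)$ such that
\[
m_jh_j=g_jq,\qquad h_jw=y_j,\qquad q\otimes w=\xi(z).
\]
This is the required extension.
\end{proof}

We will twice need to carry a coalgebra along a functor that does not preserve
colimits.  Let $\mathcal K$ be either a topos or the category of compact
metrizable spaces, and let $Z:\A\to\mathcal K$ be nondegenerate.  For finite
presheaves $Y$, the object $Y\otimes Z$ lies in $\mathcal K$, and $-\otimes Z$
preserves finite connected limits of such presheaves.  (For spaces,
Lemma~\ref{lemma:pigeon}(a) shows that $Y\otimes Z$ is the quotient of a compact
metrizable space by a closed equivalence relation.  The comparison maps for
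limits are continuous bijections, hence homeomorphisms.)

\begin{lemma}[Change of category]
\label{lemma:transfer}
With $Z$ as above, let $\Phi:\mathcal K\to\E$ preserve finite limits.  Suppose
that for every finite presheaf $Y$, the canonical map
\[
\kappa_Y:Y\otimes\Phi Z\to\Phi(Y\otimes Z)
\]
is an epimorphism.  Then $\Phi Z$ is nondegenerate and each $\kappa_Y$ is
invertible.  In particular, $M\otimes\Phi Z\cong\Phi(M\otimes Z)$.
\end{lemma}

\begin{proof}
If $Y$ is the presheaf of cones on a basic diagram $\Delta$, then
$\Phi(Y\otimes Z)\cong\lim_j\Phi Z(\Delta_j)$, and the hypothesis gives
Lemma~\ref{lemma:nd}(b).

Now suppose that $\kappa_Y(y\otimes x)=\kappa_Y(y'\otimes x')$.  Let $Y'$ be
the pullback of $y:\A(-,b)\to Y$ and $y':\A(-,b')\to Y$.  Then $(x,x')$ is an
element of $\Phi(Y'\otimes Z)$.  Since $\kappa_{Y'}$ is an epimorphism,
$(x,x')=(gz,g'z)$ with $yg=y'g'$.  Hence $y\otimes x=y'\otimes x'$.
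\end{proof}


\section{Construction of the universal solution}
\label{sec:construction}

Here we prove Theorem~\ref{thm:general}.  The advantage of flat complexes is
that they can be extracted from a coalgebra without making any choices.

\minihead{Flat complexes and coalgebras}

A flat complex $X$ over $U$ can be pulled back along any map into $U$.  It has a
\demph{shift} $\sigma X=(X_{n+1})_{n\in\nat}$.  It also determines a coalgebra
$\Sigma X=\sum_nX_n$ in $\E$.  (In $\Set$, the coalgebras $\Sigma H^\alpha$ are
those of \cite[Appendix~B]{Lei}.)

In the other direction, let $(Z,\xi)$ be a coalgebra.  For $u\in\pi_0Z$, write
$Z_u$ for the fibre of $Z$ over $u$, which is flat by Lemma~\ref{lemma:nd}.
Sending $m\otimes y$ to the class of $y$ defines a map
$\pi_0(M\otimes Z)\to\pi_0Z$.  Composing with $\pi_0\xi$ gives
$s:\pi_0Z\to\pi_0Z$, and $\xi$ restricts to maps $Z_u\to M\otimes Z_{su}$.  So
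there is a flat complex $Z^\flat$ over $\pi_0Z$, whose fibre over $u$ is
$(Z_u,Z_{su},Z_{s^2u},\ldots)$.  It satisfies $\sigma Z^\flat=s^*Z^\flat$.

\begin{lemma}[Maps out of $\Sigma X$]
\label{lemma:adj}
Let $X$ be a flat complex over $U$, and $Z$ a coalgebra.  Coalgebra maps
$\Sigma X\to Z$ correspond naturally to pairs consisting of a map
$u:U\to\pi_0Z$ and a map $X\to u^*Z^\flat$ of flat complexes.
\end{lemma}

\begin{proof}
Since $\pi_0X_n=U$, a natural transformation $X_n\to Z$ amounts to a map
$u_n:U\to\pi_0Z$ and a natural transformation $X_n\to u_n^*Z$ over $U$.  A
sequence of these is a coalgebra map just when $u_{n+1}=su_n$ for all $n$ and
the transformations commute with the maps $\xi_n$.
\end{proof}

\minihead{The colimit}

We first dispose of a question of size.

\begin{lemma}[Smallness]
\label{lemma:small}
Up to isomorphism, there is only a set of flat complexes over a given $U$.
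\end{lemma}

\begin{proof}
Let $X:\A\to\E/U$ be flat, and put $P=X(b)$ and $k=n(b)+1$.  By
Lemma~\ref{lemma:pigeon}(b) in $\E/U$, with $Y=1$, among any $k$ elements of $P$
two are equal.  It is enough to show that objects with this property form a
set, up to isomorphism.

By Barr's theorem \cite[IX.9]{MM}, there is a surjection $q:\Sh(B)\to\E/U$ for
some complete Boolean algebra $B$.  To a subobject $S\subseteq P$ assign the
truth values of the statements `$q^*S$ has at least $i$ distinct elements'
$(1\leq i\leq k)$.  Since $q^*$ is conservative and $q^*P$ is internally
finite, this is a strictly increasing map from the subobjects of $P$ to $B^k$.
So every chain of subobjects of $P$ has at most $|B|^k$ members.  Exhausting $P$
by images of generators, one at a time, we see that $P$ is a quotient of a sum
of at most $|B|^k$ generators.  There is only a set of such quotients.
\end{proof}

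Now let $\Cl$ be a class of flat complexes, closed under pullback and shift.
Suppose that every span or parallel pair in $\Cl$ admits, locally, a cocone in
$\Cl$.

For $a\in\A$ and $U\in\E$, consider pairs $(X,x)$ where $X\in\Cl$ lies over $U$
and $x$ is a section of $X_0(a)\to U$.  Put $(X,x)\sim(X',x')$ if, locally on
$U$, there are maps $X\to X''\leftarrow X'$ in $\Cl$ under which $x$ and $x'$
have the same image.  This relation is transitive because spans admit cocones.
By Lemma~\ref{lemma:small}, the equivalence classes form a presheaf on any small
site for $\E$, and it is separated.  Let $T_\Cl(a)$ be the associated sheaf.

Write $[X,x]$ for the class of $(X,x)$, and put $f[X,x]=[X,fx]$.  Then $T_\Cl$
is a functor $\A\to\E$.  Each $X\in\Cl$ gives a natural transformation
$[X,-]:X_0\to T_\Cl$, and these are compatible with pullback and with maps in
$\Cl$.

\begin{lemma}[The colimit coalgebra]
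\label{lemma:colimit}
The functor $T_\Cl$ is nondegenerate.  It has a coalgebra structure such that,
for each $X\in\Cl$, the maps $[\sigma^nX,-]$ form a coalgebra map
$\Sigma X\to T_\Cl$.
\end{lemma}

\begin{proof}
We check Lemma~\ref{lemma:nd}(b).  For a cospan, suppose that
$f[X,x]=f'[X',x']$.  Passing to a third flat complex, we may assume that $X=X'$
and $fx=f'x'$, and then flatness of $X_0$ applies.  For a parallel pair, suppose
that $f[X,x]=f'[X,x]$.  There are maps $v,v':X\to X''$ with $v(fx)=v'(f'x)$.
Composing with a map that coequalizes them, we may assume that $v=v'$.  Then
flatness of $X''_0$ applies to $v(x)$.

Define the structure map by
\[
\iota[X,x]=\bigl(M\otimes[\sigma X,-]\bigr)(\xi_0x).
\]
The right-hand side is unchanged when $(X,x)$ is replaced by its image under a
map in $\Cl$, so $\iota$ is well-defined.  It is natural, and has the stated
property by construction.
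\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c).  Given a span or parallel pair $(X^j)$ over $U$, take a
cocone on $(\Sigma X^j)$, with vertex $Z$.  By Lemma~\ref{lemma:adj}, its legs
correspond to maps $X^j\to u_j^*Z^\flat$.  The diagram is connected, so the maps
$u_j$ are all equal, and we have a cocone on $(X^j)$.

(c)$\Rightarrow$(a).  Let $T=T_\Cl$, where $\Cl$ is the class of all flat
complexes.  For a coalgebra $Z$, put $r_Z=[Z^\flat,-]:Z\to T$.  This is a
coalgebra map, since $\sigma Z^\flat=s^*Z^\flat$.  A coalgebra map
$\psi:Z\to Z'$ induces a map $Z^\flat\to(\pi_0\psi)^*Z'^\flat$, so
$r_{Z'}\psi=r_Z$.

For any flat complex $X$, Lemma~\ref{lemma:adj} turns the coalgebra map
$\Sigma X\to T$ into a map $X\to u^*T^\flat$ sending $x$ to $[X,x]$.  Hence
$r_T[X,x]=[X,x]$, that is, $r_T=1$.  So every coalgebra map $\psi:Z\to T$
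satisfies $\psi=r_T\psi=r_Z$, and $T$ is terminal.
\end{proof}


\section{Replete toposes}
\label{sec:replete}

If a topos $\E$ satisfies \So$(\E)$, then Lemma~\ref{lemma:colimit} applies to
the class of flat complexes $H^\alpha$.  Call the resulting coalgebra $\Pi_\E$,
and write $[\alpha]=[H^\alpha,1_{a_0}]$.  A map $f_\bullet:\alpha\to\alpha'$ of
complexes gives $f_0[\alpha]=[\alpha']$.  In particular,
$[H^\alpha,f]=f[\alpha]=[f\alpha]$, so every element of $\Pi_\E$ is of the form
$[\alpha]$.  The structure map is
$\iota[\alpha]=m_1\otimes[\sigma\alpha]$, where $\sigma$ deletes $m_1$.

Call a coalgebra \demph{resolvable} if, internally, every element has a
resolution, and any two resolutions of the same element are joined by a span
whose maps are identities at level $0$.

\begin{lemma}[Maps into $\Pi_\E$]
\label{lemma:resolvable}
Assume \So$(\E)$.  Each resolvable coalgebra $X$ has a coalgebra map
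$\rho_X:X\to\Pi_\E$, and $\rho_{X'}\psi=\rho_X$ for every map $\psi:X\to X'$ of
resolvable coalgebras.
\end{lemma}

\begin{proof}
Put $\rho_X(x)=[\alpha]$, where $x$ has a resolution along $\alpha$.  By
resolvability, this defines exactly one element.  If $x$ has a resolution
$(x_i)$ along $\alpha$, then $fx$ has one along $f\alpha$, $x_1$ has one along
$\sigma\alpha$, and $\psi x$ has one along $\alpha$.  These three facts give,
respectively, naturality, compatibility with the structure maps, and the last
assertion.
\end{proof}

For a coalgebra $X$, let $R_n$ be the object of resolutions of length $n$, so
that $R_0=\sum_aX(a)$.  Let $P_n=R_n\times_{R_0}R_n$.  Let $Q_n$ be the object
of spans of resolutions of length $n$ whose maps are identities at level $0$.
Taking the two feet of a span gives $Q_n\to P_n$, and $Q_0=P_0$.  By
Lemma~\ref{lemma:extend}, applied to the empty diagram and to discrete diagrams
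with two objects, the maps
\begin{equation}
\label{eq:steps}
R_{n+1}\to R_n,\qquad Q_{n+1}\to Q_n\times_{P_n}P_{n+1}
\end{equation}
are epimorphisms.

Write $R_\infty$, $P_\infty$, $Q_\infty$ for the limits.  Resolvability of $X$
means that
\begin{equation}
\label{eq:limits}
R_\infty\to R_0,\qquad Q_\infty\to P_\infty
\end{equation}
are epimorphisms.  Each of these is the projection from the limit of a sequence
of pullbacks of the maps~\eqref{eq:steps}; for the second, the sequence is
$(Q_n\times_{P_n}P_\infty)_n$.

\begin{proof}[Proof of Theorem~\ref{thm:replete}]
Assume \So$(\E)$.  By repleteness and the preceding paragraph, every coalgebra
is resolvable.  The element $[\alpha]$ of $\Pi_\E$ has the resolution
$([\sigma^n\alpha])_n$ along $\alpha$, so $\rho_{\Pi_\E}=1$.  By
Lemma~\ref{lemma:resolvable}, $\rho_X$ is then the only coalgebra map
$X\to\Pi_\E$.

Conversely, let $T$ be a universal solution, and let $(\alpha_j)$ be a basic
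diagram of complexes parametrized by $U$.  The unique coalgebra map
$\Sigma H^{\alpha_j}\to T$ sends the identity arrows to a resolution along
$\alpha_j$.  By uniqueness, these form a diagram of resolutions.  Let $C_n\to U$
be the object of cones on its truncation to length $n$.  Then $C_0\to U$ is an
epimorphism by nondegeneracy of $T$, and $C_{n+1}\to C_n$ is an epimorphism by
Lemma~\ref{lemma:extend}.  By repleteness, so is $\lim C_n\to U$.  Hence
$(\alpha_j)$ locally admits a cone.
\end{proof}


\section{Solvability in every topos}
\label{sec:everywhere}

An arbitrary topos $\E$ may contain coalgebras that are not resolvable.  We will
construct a geometric morphism $\nu:\F\to\E$ whose inverse image makes given
coalgebras resolvable, and whose \emph{direct} image preserves coalgebras.

\minihead{Adjoining resolutions}

We use the following facts about locales in $\E$.  For the first two see
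\cite[Ch.~V]{JT} or \cite[C3.1]{Ele}, and for the third see \cite[\S5]{Moe}.
\begin{description}
\item[L1] Open maps and open surjections are stable under composition and
pullback.  An open map is an open surjection onto an open sublocale.  A jointly
surjective family of open maps is effective-epimorphic.
\item[L2] The objects of $\E$, regarded as discrete locales, form a full
subcategory closed under finite limits and open sublocales.  Every map between
discrete locales is open, and epimorphic families in $\E$ are jointly
surjective.
\item[L3] If $\cdots\to L_1\to L_0$ is a sequence of open surjections, then
$\lim L_n\to L_0$ is an open surjection.
\end{description}

Let $\Ls$ be a small full subcategory of the category of locales in $\E$.  We
require it to contain a set of generators of $\E$, and to be closed under finite
limits and open sublocales.  Any set of locales is contained in such an $\Ls$.
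Take as covers the jointly surjective families of open maps, and let $\F$ be the
topos of sheaves on $\Ls$.  By \textbf{L1}, every locale $L$ in $\E$ defines a
sheaf $hL=\mathrm{Hom}(-,L)$.  The functor $h$ preserves limits.

The restriction of $h$ to $\E$ preserves epimorphic families.  Indeed, refine a
given epimorphic family on $U$ to a family $(C_i\to U)$ with each $C_i$ a
generator, and take a map $L\to U$ with $L\in\Ls$.  Each $L\times_UC_i$ is open
in $L\times C_i$, so belongs to $\Ls$, and these locales cover $L$.  A functor
between toposes that preserves finite limits and epimorphic families is an
inverse image functor.  So there is a geometric morphism $\nu:\F\to\E$ with
$\nu^*U=hU$.  For discrete $C\in\Ls$ and any sheaf $S$,
\[
\E(C,\nu_*S)\cong S(C).
\]

\begin{lemma}[Resolutions in $\F$]
\label{lemma:adjoin}
Given a set of coalgebras $X$ in $\E$, we can choose $\Ls$ so that each
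$\nu^*X$ is resolvable.
\end{lemma}

\begin{proof}
For each $X$, form the limits $R_\infty$, $P_\infty$, $Q_\infty$ in the category
of locales, and include them and $R_0$ in $\Ls$.  By \textbf{L1}--\textbf{L3},
the maps~\eqref{eq:limits} are now open surjections, so $h$ sends them to
epimorphisms.  The objects $R_n$, $P_n$, $Q_n$ are built from $X$ by finite
limits and colimits, so $\nu^*$ sends them to the corresponding objects for
$\nu^*X$.  As $h$ preserves limits, the two epimorphisms just obtained are the
maps~\eqref{eq:limits} for $\nu^*X$.
\end{proof}

\minihead{Descent}

The functor $\nu_*$ need not preserve epimorphisms.  Nevertheless, it preserves
the ones involved in gluing.

\begin{propn}[Descent of gluings]
\label{propn:descent}
Let $Z:\A\to\F$ be nondegenerate.  Then for every presheaf $Y$, the canonical
map $Y\otimes\nu_*Z\to\nu_*(Y\otimes Z)$ is an epimorphism.
\end{propn}

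\begin{proof}
Let $C$ be a generator of $\E$ and $t\in(Y\otimes Z)(C)$.  We can cover $C$ by
open maps $L\to C$ in $\Ls$, on each of which
\[
t|_L=y\otimes z\qquad\text{for some }b\in\A,\ y\in Y(b),\ z\in Z(b)(L).
\]
Fix one of them.  We will show that $z$ is locally constant along the fibres of
$L\to C$.

Let $k=n(b)+1$, and write $L^k$ for the $k$-fold fibre power of $L$ over $C$.
Let $z_1,\ldots,z_k$ be the pullbacks of $z$ along the projections.  Each
$y\otimes z_i$ is the restriction of $t$.  By Lemma~\ref{lemma:pigeon}(b) in
$\F$, there is a cover of $L^k$ by open maps $W\to L^k$, on each of which
$z_i=z_j$ for some $i\neq j$.

Let $O$ be the largest open sublocale of $L^2$ on which $z_1=z_2$; it exists
because $Z(b)$ is a sheaf.  For $W$, $i$, $j$ as above, the composite of
$W\to L^k$ with the $(i,j)$-projection $L^k\to L^2$ is open.  Its image is
covered by $W$, so $z_1=z_2$ there.  Hence this composite factors through $O$.
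Pulling the cover back along the diagonal $L\to L^k$, we conclude that the
diagonal $L\to L^2$ factors through $O$.

Internally to $\E/C$, the open $O$ is a join of rectangles $V\times V'$.  Since
$O$ contains the diagonal, $L$ is the join of the opens $V\cap V'$.  So $L$ is
the join of the opens $V$ satisfying $V\times V\subseteq O$.  Externally, this
says that $L$ is covered by maps
\[
V\subseteq L\times_CC'\to L,
\]
where $C'\to C$ is a map from a generator, $V$ is open, and
$V\times_{C'}V\to L^2$ factors through $O$.

Replace $C'$ by the image of $V$, so that $V\to C'$ is an open surjection.  The
two pullbacks of $z|_V$ to $V\times_{C'}V$ agree.  By the sheaf condition,
$z|_V$ descends to an element $z'\in Z(b)(C')$.  We have $y\otimes z'=t|_{C'}$,
since this holds on $V$.  As $L$ and $V$ vary, the maps $C'\to C$ form an
epimorphic family in $\E$.  So $t$ is locally in the image of $Y\otimes\nu_*Z$.
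\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everywhere}]
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c).  Every open cover of a clopen subset of $2^\nat$ is refined
by a finite partition into clopen sets.  So the epimorphisms of $\Sh(2^\nat)$
are the maps that are surjective on sections over each clopen set.  It follows
that this topos is replete.  By Theorem~\ref{thm:replete}, every continuous map
$2^\nat\to\Diag(\Delta)$ therefore lifts along $p_\Delta$.  If $\Diag(\Delta)$
is nonempty then it is homeomorphic to a nonempty closed subset of $2^\nat$,
hence is a retract of $2^\nat$.  A lift of the retraction restricts to a section
of $p_\Delta$.

(c)$\Rightarrow$(a).  Let $\E$ be a topos.  We verify
Theorem~\ref{thm:general}(b).  Take a span or parallel pair $(X^j)$ of
coalgebras, and choose $\nu:\F\to\E$ so that each $\nu^*X^j$ is resolvable.
Condition \CS\ implies \So$(\F)$, so Lemma~\ref{lemma:resolvable} gives a cocone
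of coalgebra maps $\nu^*X^j\to\Pi_\F$.

By Proposition~\ref{propn:descent} and Lemma~\ref{lemma:transfer}, the functor
$\nu_*\Pi_\F$ is nondegenerate, and
\[
\kappa:M\otimes\nu_*\Pi_\F\to\nu_*(M\otimes\Pi_\F)
\]
is invertible.  So $\kappa^{-1}\circ\nu_*\iota$ makes $\nu_*\Pi_\F$ a coalgebra
in $\E$.  A natural transformation $\psi:X\to\nu_*\Pi_\F$ is a coalgebra map
just when $\kappa\circ(M\otimes\psi)\circ\xi=\nu_*\iota\circ\psi$.  Under the
adjunction, this says that the transpose of $\psi$ is a coalgebra map.  Hence
our cocone transposes to a cocone on $(X^j)$.
\end{proof}


\section{Recognizing the classical solution}
\label{sec:classical}

We turn to Theorem~\ref{thm:scope}.

\begin{lemma}[Necessity of \So]
A system that is solvable in some nontrivial topos satisfies \So.
\end{lemma}

\begin{proof}
Take an ordinary basic diagram of complexes, with level $0$ equal to $\Delta$.
As in the proof of Theorem~\ref{thm:replete}, terminality gives a compatible
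family of global elements of the objects $T(\Delta_j)$.  By
Lemma~\ref{lemma:nd}, the constant object of cones on $\Delta$ is inhabited.
The topos is nontrivial, so the set of cones is nonempty.
\end{proof}

Now assume \So, and take $I$, $\phi_m$ and $V_\alpha$ as in
Theorem~\ref{thm:Lei}.  The functor $I_\E$ need not be a coalgebra.  Even so,
every coalgebra maps to it.

\begin{propn}[Maps into $I_\E$]
\label{propn:beta}
For every coalgebra $(X,\xi)$ in any topos $\E$, there is a unique natural
transformation $\beta:X\to I_\E$ such that
\begin{equation}
\label{eq:beta}
\xi(x)=m\otimes y\ \Longrightarrow\ \beta(x)=\phi_m\beta(y).
\end{equation}
\end{propn}

\begin{proof}
For $x\in X(a)$, let $W(x)$ consist of the complexes of finite length along
which $x$ has a resolution.  By Lemma~\ref{lemma:extend}, it contains complexes
of every length.  We first show that
\begin{equation}
\label{eq:meet}
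\alpha,\alpha'\in W(x)\ \Longrightarrow\ V_\alpha\cap V_{\alpha'}\neq\emptyset.
\end{equation}
Fix $\alpha$ and $\alpha'$ externally.  For large $n$, let $\Gamma_n$ be the
finite set of spans of complexes of length $n$ whose maps are identities at
level $0$ and whose feet extend $\alpha$ and $\alpha'$.  Suppose that
$\alpha,\alpha'\in W(x)$ holds over some nonzero object of $\E$.  By
Lemma~\ref{lemma:extend}, every $\Gamma_n$ is then nonempty.  K\"onig's Lemma,
applied externally, gives a span of infinite complexes, whose feet represent a
point of $V_\alpha\cap V_{\alpha'}$.  This proves~\eqref{eq:meet}.

For open $O\subseteq I(a)$, define `$\beta(x)\in O$' to mean that
$V_\alpha\subseteq O$ for some $\alpha\in W(x)$.  This is monotone in $O$, true
for $O=I(a)$, and false for $O=\emptyset$ by~\eqref{eq:meet}.  If
$V_\alpha\subseteq\bigcup_iO_i$, then by compactness every sufficiently small
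set meeting $V_\alpha$ lies in some $O_i$.  If $V_\alpha\subseteq O$ and
$V_{\alpha'}\subseteq O'$, then every sufficiently small set meeting both lies
in $O\cap O'$.  By~\eqref{eq:meet}, these remarks apply to $V_{\alpha''}$ for
any sufficiently long $\alpha''\in W(x)$.  So we have a frame homomorphism, that
is, a point $\beta(x)\in I(a)_\E$.  Again by~\eqref{eq:meet},
\begin{equation}
\label{eq:in}
\beta(x)\in(V_\alpha)_\E\qquad\text{for all }\alpha\in W(x).
\end{equation}

Conversely, suppose that $t\in(V_\alpha)_\E$ for arbitrarily long
$\alpha\in W(x)$.  Then $(t,\beta(x))$ is a point of the closed set
$\{d\leq1/k\}\subseteq I(a)^2$ for every $k$, where $d$ is a metric on $I(a)$.
Since $(-)_\E$ preserves countable limits, $t=\beta(x)$.

All the remaining assertions follow from this characterization.  If
$\alpha\in W(x)$ has positive length, then $f\alpha\in W(fx)$ and
$f\beta(x)\in(V_{f\alpha})_\E$, so $\beta$ is natural.  If $\xi(x)=m\otimes y$,
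then appending $m$ to a member of $W(y)$ gives a member $\alpha$ of $W(x)$ with
$\phi_m\beta(y)\in(V_\alpha)_\E$, so~\eqref{eq:beta} holds.  Finally, any
transformation satisfying~\eqref{eq:beta} satisfies~\eqref{eq:in}, by induction
on length, and so equals $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope},
\textup{(c)$\Rightarrow$(b)$\Rightarrow$(a)}]
Assume the finite lifting property, and let $Y$ be a finite presheaf.  By
Lemma~\ref{lemma:pigeon}(b) in $\Set$, each fibre of the continuous surjection
\[
\sum_bY(b)\times I(b)\to Y\otimes I
\]
has at most $\sum_b|Y(b)|\,n(b)$ points.  So $(-)_\E$ sends it to an
epimorphism, and Lemma~\ref{lemma:transfer} applies.  Hence $I_\E$ is
nondegenerate, and the maps $\phi_m$ induce an isomorphism
$M\otimes I_\E\to I_\E$.  Its inverse makes $I_\E$ a coalgebra.  The coalgebra
maps into $I_\E$ are the transformations satisfying~\eqref{eq:beta}, so $I_\E$
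is terminal by Proposition~\ref{propn:beta}.  This proves (b), and
(b)$\Rightarrow$(a) is trivial.
\end{proof}


\section{Examples}
\label{sec:examples}

\minihead{Systems}

\begin{propn}[A sufficient condition]
\label{propn:limits}
Suppose that every basic diagram in $\A$ that admits a cone has a limit.  Then
\So\ implies \CS.
\end{propn}

\begin{proof}
We take limits level by level, as in \cite[7.16]{Lei}.  Choose the limits in
$\A$ once and for all.  Given a basic diagram of complexes, \So\ applied to its
shifts shows that level $n$ has a limit $c_n$.  The nondegenerate functor
$M(c_{n+1},-)$ preserves this limit.  So there is a unique sector
$c_{n+1}\mto c_n$ compatible with the projections.  It depends only on the
diagram up to level $n+1$, so the resulting cone depends continuously on the
diagram.
\end{proof}

The hypothesis holds for discrete categories, for categories consisting of
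parallel arrows $0\to1$, and for the category of nonempty finite ordinals and
order-preserving injections.  It is preserved by sums and finite products.  So
the systems in \cite[\S10]{Lei}, including those for the interval, circle,
cubes, Sierpi\'nski simplices and barycentric subdivision, are solvable in every
topos.

\begin{example}[Interval]
\label{eg:Freyd}
In Freyd's system, $\A=(0\rightrightarrows1)$.  A nondegenerate functor is a
pair of monomorphisms $X(0)\rightrightarrows X(1)$ with disjoint images, and
$M\otimes-$ joins two copies of $X(1)$ end to end.  The universal solution in
$\E$ is given by $T(0)=1$ and
\[
T(1)=\{x\in[0,1]_\E\mid x\leq q\text{ or }x\geq q,
\text{ for every dyadic rational }q\}.
\]
Indeed, the maps $x/2$ and $(x+1)/2$ carry $T(1)$ isomorphically onto two
subobjects with union $T(1)$ and intersection $\{1/2\}$.  Hence
$M\otimes T\cong T$.  By~\eqref{eq:in}, every $\beta(x)$ lies in a dyadic
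interval of length $2^{-n}$ for each $n$, so $\beta$ factors through $T$.
Proposition~\ref{propn:beta} now shows that $T$ is terminal.

In $\Sh(\reals)$, the Cantor function is a section of $T(1)$ over $(0,1)$,
because it takes each dyadic value on a whole interval.  A strictly increasing
function is not a section, because it crosses a dyadic value.
\end{example}

\begin{warning}
\label{warning:R}
Repleteness cannot be dropped from Theorem~\ref{thm:replete}.  In
$\E=\Sh(\reals)$, every continuous family of complexes, or of diagrams of
complexes, is locally constant.  So for Freyd's system the Cantor function is
not in the image of $\Pi_\E\to T$, and $\Pi_\E$ is not terminal.  For the same
reason, \So$(\E)$ is equivalent to \So.  But the finite lifting property fails,
as the map $[-1,0]+[0,1]\to[-1,1]$ shows.  So by Theorem~\ref{thm:scope}, some
system satisfying \So$(\E)$ is not solvable in $\E$.
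\end{warning}

\begin{example}[Six variables]
\label{eg:six}
Let $\A$ be the poset $\{v,l,r,a,a',b\}$ in which $v$ is least, $b$ is greatest,
and each of $l,r$ is below each of $a,a'$.  Put
\[
M(v,-)=\A(v,-)+\A(l,-)+\A(r,-),\qquad M(c,-)=\A(c,-)\quad(c\neq v).
\]
Thus there is a \emph{plain} sector $c\mto d$ whenever $c\leq d$, a \emph{left}
sector $v\mto d$ whenever $l\leq d$, and a \emph{right} sector $v\mto d$
whenever $r\leq d$.  The actions of $\A$ preserve the type of a sector.  This is
an equational system, and it satisfies \So\ because $\A$ has a least element.

Let $\Delta=(a\to b\leftarrow a')$.  Let $D_\infty\in\Diag(\Delta)$ be equal to
$\Delta$ at every level, with plain sectors.  Let $D_n$ agree with $D_\infty$ up
to level $n$ and be constant at $v$ afterwards.  Its sectors from level $n+1$ to
level $n$ are to be left if $n$ is even and right if $n$ is odd, and all the
others are to be plain.  Then $D_n\to D_\infty$.

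Take a cone on $D_n$, whose vertex has objects $c_0,c_1,\ldots$.  Its sectors
have the same types as those of $D_n$.  If $n$ is even then
$l\leq c_n\leq\cdots\leq c_0$, and $c_0$ is below both $a$ and $a'$, so $c_0=l$.
If $n$ is odd then, similarly, $c_0=r$.  Hence $p_\Delta$ has no continuous
section.  By Theorem~\ref{thm:everywhere}, this system is not solvable in
$\Sh(2^\nat)$.
\end{example}

\begin{propn}[Decidability]
It is decidable whether an equational system with $\A$ finite is solvable in
every topos.
\end{propn}

\begin{proof}
Holtmann, Kaiser and Thomas~\cite{HKT} proved that it is decidable whether an
$\omega$-regular relation between infinite words over finite alphabets contains
the graph of an everywhere-defined continuous function.  There are finitely many
basic diagrams $\Delta$.  Diagrams of complexes and cones on them are infinite
words, subject to conditions on adjacent letters.  So the relation
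`$D\notin\Diag(\Delta)$, or $\gamma$ is a cone on $D$' is $\omega$-regular.
Every nonempty closed set of words is a retract of the space of all words, so
this relation contains the graph of a continuous function just when $p_\Delta$
has a continuous section.  Now apply Theorem~\ref{thm:everywhere}.
\end{proof}

\minihead{Toposes}

To verify the finite lifting property we use the following construction.  Let
$p:K'\to K$ be a continuous surjection of nonempty compact metrizable spaces,
and choose a continuous surjection $q:2^\nat\to K'$.  For a binary word $w$, let
$C_w\subseteq K$ be the image under $pq$ of the sequences beginning with $w$.
Put $K_n=\sum_{|w|=n}C_w$.  The inclusions give a sequence
\begin{equation}
\label{eq:tower}
\cdots\to K_2\to K_1\to K_0=K,
\end{equation}
in which each map is a sum of maps $C_{w0}+C_{w1}\to C_{w0}\cup C_{w1}$.  Its
limit is $2^\nat$, with projection $pq$ to $K$.

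\begin{propn}[Replete toposes and LLPO]
\label{propn:LLPO}
For a replete topos $\E$, the following are equivalent:
\begin{enumerate}
\item $\E$ has the finite lifting property;
\item the system of Example~\ref{eg:six} is solvable in $\E$;
\item $\E$ satisfies LLPO.
\end{enumerate}
\end{propn}

\begin{proof}
(a)$\Rightarrow$(b) was proved in \S\ref{sec:classical}.

(b)$\Rightarrow$(c).  A binary sequence with at most one $1$ is a point of
$(\nat\cup\{\infty\})_\E$.  The continuous map $n\mapsto D_n$ takes it to a
diagram of complexes, which has a cone by Theorem~\ref{thm:replete}.  The object
$c_0$ lies in a finite constant set, so either $c_0=l$ or $c_0\neq l$.  In the
first case the sequence vanishes at all odd places, and in the second at all
even places.

(c)$\Rightarrow$(a).  Repleteness implies countable choice.  With countable
choice, LLPO implies that every real number is $\leq0$ or $\geq0$
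\cite[Ch.~1]{BR}.  Applying this to the function $d(-,C)-d(-,C')$ on $C\cup C'$
shows that $(C\cup C')_\E=C_\E\cup C'_\E$ for closed sets $C,C'$.  So $(-)_\E$
takes~\eqref{eq:tower} to a sequence of epimorphisms.  By repleteness, $(pq)_\E$
is an epimorphism, and hence so is $p_\E$.
\end{proof}

\begin{example}[Boolean and De Morgan toposes]
Suppose that $\E$ satisfies De Morgan's law, as every Boolean topos does.  Since
membership of $C_\E$ is a negation, $C_\E$ is complemented and
$(C\cup C')_\E=C_\E\cup C'_\E$.  So $(-)_\E$ takes~\eqref{eq:tower} to a
sequence of \emph{split} epimorphisms, and $p_\E$ is split too.  Thus, the
finite lifting property holds, whether or not $\E$ is replete.
\end{example}

\begin{example}[Condensed sets]
Light condensed sets are the sheaves on the category of metrizable profinite
spaces, the covers being the finite jointly surjective families.  (For their
internal logic, including LLPO, see~\cite{CCGM}.)  Here $K_\E$ is the sheaf of
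continuous maps into $K$.  Every continuous surjection becomes an epimorphism,
because its pullback to a metrizable profinite space is a quotient of another
such space.  So a system is solvable in light condensed sets if and only if it
satisfies \So, and the solution is $I$ itself.  In contrast to the case of
$\Top$, no closedness condition is imposed on the coalgebras.
\end{example}


\appendix

\section{Appendix: Finite slices}
\label{app:slices}

We justify the standing assumption of \S\ref{sec:language}.  Let $(\A,M)$ be any
equational system, and let $\A'$ be the full subcategory of objects that are
domains of sectors.  Every arrow into an object of $\A'$ belongs to $\A'$.  So by
Lemma~\ref{lemma:nd}(b), the functor $R$ of restriction to $\A'$ preserves
nondegeneracy, and $M$ restricts to an equational system $(\A',M')$.  By
finiteness of $M$, each object of $\A'$ has only finitely many arrows into it.

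Regarding $M$ as a module $\A'\mto\A$ gives a functor $N=M\otimes-$ from
nondegenerate functors on $\A'$ to nondegenerate functors on $\A$.  We have
$NR=M\otimes-$ and $RN=M'\otimes-$.  The following is a case of the `rolling
rule'~\cite{BBGW}.

\begin{lemma}
In any topos, $(\A,M)$ is solvable if and only if $(\A',M')$ is.  The functors
$R$ and $N$ exchange their universal solutions.
\end{lemma}

\begin{proof}
Let $(T,\tau)$ be a terminal $RN$-coalgebra; then $\tau$ is invertible, by
Lambek's Lemma.  Given $\xi:X\to NRX$, let $u$ be the unique coalgebra map
$(RX,R\xi)\to(T,\tau)$.  Then $Nu\circ\xi$ is a coalgebra map
$(X,\xi)\to(NT,N\tau)$.  If $v$ is any such map, then $u'=\tau^{-1}\circ Rv$
satisfies $v=Nu'\circ\xi$.  Applying $R$ to this equation shows that $u'$ is a
coalgebra map, so $u'=u$.  Hence $(NT,N\tau)$ is terminal.  The converse follows
by exchanging $R$ and $N$.
\end{proof}

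In particular, the two systems satisfy \So\ simultaneously.  Their solutions in
$\Top$ are related by $I'=RI$ and $I(a)=M(-,a)\otimes I'$.  If $\E$ has the
finite lifting property then Lemma~\ref{lemma:transfer} gives
$I_\E\cong N(I'_\E)$.  So Theorem~\ref{thm:scope}(b) also passes from $\A'$
to~$\A$.


\section{Appendix: Realizability}
\label{app:realizability}

It remains to show that the finite lifting property is necessary in
Theorem~\ref{thm:scope}.  Leinster proved that every compact metrizable space
occurs in the universal solution of some system \cite[Appendix~C]{Lei}.  We
modify his construction in two ways.  We realize a whole diagram of spaces, and,
as is usual in constructive analysis, we use overlapping covers.

\begin{thm}[Realizability of diagrams]
\label{thm:realize}
Let $\B$ be a finite category, and let $Z$ be a nondegenerate functor from $\B$
to nonempty compact metrizable spaces.  There is an equational system $(\A,M)$
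satisfying \So, with $\B\subseteq\A$ and $I|_\B=Z$, that is solvable in a topos
$\E$ if and only if $Z_\E$ is nondegenerate.  In that case its universal
solution in $\E$ is $I_\E$.
\end{thm}

Taking $\B$ to be the terminal category, we find that every nonempty compact
metrizable space $K$ has a system of equations defining $K_\E$ in all toposes at
once.

\begin{proof}
\emph{The system.}  Metrize each $Z(b)$ with diameter at most $1$.  For
$n\in\nat$, choose a finite family $\mathcal U_n(b)$ of closed subsets of
diameter at most $2^{-n}$ whose interiors cover $Z(b)$, taking
$\mathcal U_0(b)=\{Z(b)\}$.  An \demph{$n$-cell} of $b$ is a nonempty subset of
$Z(b)$ that is contained in a member of $\mathcal U_r(b)$ for each $r\leq n$,
and is an intersection of sets $f^{-1}U$ with $f:b\to b'$, $r\leq n$ and
$U\in\mathcal U_r(b')$.  The following properties are immediate:
\begin{itemize}
\item there are finitely many $n$-cells of $b$, and their interiors cover
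$Z(b)$;
\item if $W$ is an $n'$-cell of $b$, $V$ is an $n$-cell of $a$, $n\leq n'$ and
$f:b\to a$, then $W\cap f^{-1}V$ is empty or an $n'$-cell;
\item every $(n+1)$-cell $W$ is contained in a least $n$-cell $W^+$.
\end{itemize}
The objects of $\A$ are the triples $(n,b,W)$ with $W$ an $n$-cell of $b$.  Both
the arrows $(n,b,W)\to(n,a,V)$ and the sectors $(n+1,b,W)\mto(n,a,V)$ are the
arrows $f:b\to a$ of $\B$ such that $fW\subseteq V$.  There are no other arrows
or sectors.  The objects with $n=0$ form a copy of $\B$.

The module $M$ is finite.  For a sector as above, $fW\subseteq V$ is equivalent
to $fW^+\subseteq V$, by the second property.  So $M((n+1,b,W),-)$ is
represented by $(n,b,W^+)$, while $M((0,b,W),-)$ is empty.  Hence $(\A,M)$ is an
equational system.

\emph{A supply of coalgebras.}  Let $G:\B\to\E$ be nondegenerate and
$\theta:G\to Z_\E$ a natural transformation.  Define $X_\theta:\A\to\E$ by
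\[
X_\theta(n,a,V)=\{x\in G(a)\mid\theta x\in V_\E\}.
\]
Say that $x$ \emph{lies in} $V$ if $\theta x\in V_\E$.  Since the interiors of
the cells cover, every element of $G(a)$ lies in some $n$-cell, for each $n$.

The functor $X_\theta$ is nondegenerate.  For take a compatible family
$x_j\in X_\theta(n,a_j,V_j)$ over a basic diagram, and write $x_j=g_jz$ using
nondegeneracy of $G$.  If $z$ lies in the $n$-cell $W$, then it lies in
$W\cap\bigcap_jg_j^{-1}V_j$, and this cell is the vertex of the required cone.

The map $M\otimes X_\theta\to X_\theta$ given by $f\otimes w\mapsto fw$ is
invertible.  Indeed, an element $x\in X_\theta(n,a,V)$ lies in some $(n+1)$-cell
$W\subseteq V$.  Writing $i_W$ for the sector given by this inclusion, $x$ is
the image of $i_W\otimes x$.  Suppose that $x$ is also the image of
$f\otimes w$, with $w\in X_\theta(n+1,b,W')$.  Then $w$ lies in the cell
$W'\cap f^{-1}W$.  On that cell the sector $f$ factors as an arrow $f$ followed
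by $i_W$, so $f\otimes w=i_W\otimes fw=i_W\otimes x$.

So $X_\theta$ is a coalgebra, functorially in $(G,\theta)$.

\emph{The solution in $\Top$.}  Take $\E=\Set$ and $\theta=1_Z$, and put
$I(n,a,V)=V$ with the subspace topology.  The map $M\otimes I\to I$ consists of
continuous bijections from compact spaces to Hausdorff spaces, so is an
isomorphism.  If $\alpha$ has length $r$, then $V_\alpha$ is the image of a cell
of diameter at most $2^{-r}$ under one of the finitely many maps $Zf$.  These
maps are uniformly continuous, so Theorem~\ref{thm:Lei}(c) applies.  Hence $I$
is the universal solution, and \So\ holds.

\emph{The solution in $\E$.}  Suppose that $Z_\E$ is nondegenerate.  Taking
$\theta=1$ gives $X_\theta=I_\E$, and this coalgebra is terminal by
Proposition~\ref{propn:beta}.

Conversely, let $T$ be a universal solution in $\E$, with its map
$\beta:T\to I_\E$.  By the uniqueness in Proposition~\ref{propn:beta}, the
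composite $X_\theta\to T\to I_\E$ is always the restriction of $\theta$.  Take a
basic diagram $(b_j)$ in $\B$ and a compatible family $x_j:U\to Z(b_j)_\E$.  The
functor $G_j=\B(b_j,-)\times U$ is nondegenerate, and $x_j$ corresponds to a
natural transformation $\theta_j:G_j\to Z_\E$.  The identity of $b_j$ gives an
element $e_j:U\to G_j(b_j)=X_{\theta_j}(b_j)$.  Let $t_j$ be its image in
$T(b_j)$; then $\beta(t_j)=x_j$.

An arrow $f:b_j\to b_k$ of the diagram induces a map $G_k\to G_j$ over $Z_\E$,
and so a coalgebra map $X_{\theta_k}\to X_{\theta_j}$ sending $e_k$ to $fe_j$.
By terminality, $t_k=ft_j$.  Since $T$ is nondegenerate, we have locally
$t_j=g_jt$ for some cone $(g_j)$ and element $t$.  The cone lies in $\B$, as no
other object of $\A$ has an arrow into $\B$.  Then $x_j=g_j\beta(t)$.  So $Z_\E$
is nondegenerate, by Lemma~\ref{lemma:nd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope}, \textup{(a)$\Rightarrow$(c)}]
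Let $p:K'\to K$ be a continuous surjection of compact metrizable spaces whose
fibres have at most $N$ points.  We may assume that $K$ is nonempty.

Define a finite category $\B$ as follows.  It contains a cospan
$a\to b\leftarrow a'$ and further objects $[1],\ldots,[N]$.  An arrow
$[k]\to[l]$ is a function $\{1,\ldots,l\}\to\{1,\ldots,k\}$.  There is exactly
one arrow from each $[k]$ to each of $a$, $a'$ and $b$, and there are no other
non-identity arrows.

Put $Z(a)=Z(a')=Z(b)=K$, with identity maps between them.  Let $Z[k]$ be the
$k$-fold fibre power of $K'$ over $K$, with the evident maps.  The part of $Z$
lying over a point $t\in K$ is isomorphic to $\B([k],-)$, where
$k=|p^{-1}(t)|$.  So the underlying $\Set$-valued functor of $Z$ is a sum of
representables, and $Z$ is nondegenerate.

By hypothesis and Theorem~\ref{thm:realize}, $Z_\E$ is nondegenerate.  Every
$x\in K_\E$ is a compatible family over $a\to b\leftarrow a'$, and every cone on
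this cospan has some $[k]$ as its vertex.  So $x$ is the image of a point of
some $Z[k]$.  The map $Z[k]\to K$ factors through $p$, so $p_\E$ is an
epimorphism.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BBGW} R.~Backhouse, M.~Bijsterveld, R.~van Geldrop and J.~van der
Woude, Categorical fixed point calculus, in \emph{Category Theory and Computer
Science}, Lecture Notes in Computer Science 953, Springer, 1995.

\bibitem{BS} B.~Bhatt and P.~Scholze, The pro-\'etale topology for schemes,
\emph{Ast\'erisque} 369 (2015), 99--201.

\bibitem{BR} D.~Bridges and F.~Richman, \emph{Varieties of Constructive
Mathematics}, Cambridge University Press, 1987.

\bibitem{CCGM} F.~Cherubini, T.~Coquand, F.~Geerligs and H.~Moeneclaey, A
foundation for synthetic Stone duality, arXiv:2412.03203.

\bibitem{ES} M.~Escard\'o and A.~Simpson, Euclidean interval objects in
categories with finite products, arXiv:2504.21551.

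\bibitem{Fre} P.~Freyd, Algebraic real analysis, \emph{Theory and Applications
of Categories} 20 (2008), 215--306.

\bibitem{HKT} M.~Holtmann, \L.~Kaiser and W.~Thomas, Degrees of lookahead in
regular infinite games, \emph{Logical Methods in Computer Science} 8 (3:24)
(2012), 1--15.

\bibitem{SS} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University Press,
1982.

\bibitem{Ele} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory
Compendium}, Oxford University Press, 2002.

\bibitem{JT} A.~Joyal and M.~Tierney, An extension of the Galois theory of
Grothendieck, \emph{Memoirs of the American Mathematical Society} 309 (1984).

\bibitem{KMV} P.~Karazeris, A.~Matzaris and J.~Velebil, Final coalgebras in
accessible categories, \emph{Mathematical Structures in Computer Science} 21
(2011); arXiv:0905.4883.

\bibitem{Lei} T.~Leinster, A general theory of self-similarity, \emph{Advances
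in Mathematics} 226 (2011), 2935--3017; arXiv:1010.4474.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic},
Springer, 1992.

\bibitem{Moe} I.~Moerdijk, Continuous fibrations and inverse limits of toposes,
\emph{Compositio Mathematica} 58 (1986), 45--72.

\bibitem{RM} J.~Ratnayake and A.~Manokaran, Presenting point-glued self-similar
objects as final coalgebras in metric spaces via completion: a categorical
Hutchinson theorem, arXiv:2611.07584.

\bibitem{Vic} S.~Vickers, The localic compact interval is an
Escard\'o--Simpson interval object, \emph{Mathematical Logic Quarterly} 63
(2017), 614--629.

\end{thebibliography}

\end{document}
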